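\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{The Exact Rate in the Renewal Theorem for Continued Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stop the continued fraction of a random number at the first denominator $q_{n_R}$ larger than $R$. Sinai and Ulcigrai showed that $q_{n_R}/R$ and the last $N$ entries have a limit law when $N$ is fixed. We estimate the distance to this law, in total variation with respect to the entries, for all $N\ge1$ and $R\ge1$ at once. For Lebesgue measure it equals, within absolute constant factors, the probability that $q_{N+1}>R$; for fixed $N$ it is asymptotic to $\kappa(\ln R)^N/(N!\,R)$. For the Gauss measure the same order holds, up to a factor $R^{o(1)}$, for almost all $R$. For every absolutely continuous measure we find the exact range of $N$ in which the distance tends to zero.
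\end{abstract}

\section{Introduction.}
\subsection{Main Results.}
Let $\alpha=[a_1,a_2,\dots]\in(0,1)$ be a random number whose law $\nu$ has a density $\rho$. Write $p_n/q_n$ for its convergents and put $n_R=\min\{n: q_n>R\}$ for $R\ge1$. Let $\N=\{1,2,\dots\}$. For $A\ge1$, $N\ge 1$ and a block $c=(c_0,\dots,c_{N-1})\in\N^N$, set
\begin{align*}
m_R(A,c)&=\nu\{\alpha:\ n_R\ge N,\ \ q_{n_R}>AR,\ \ a_{n_R-k}=c_k \text{ for } 0\le k<N\},\\
P(A,c)&=\frac{12}{\pi^2}\int_{I_c}\ln^+\!\Big(\frac1{Ax}\Big)\frac{dx}{1+x},
\end{align*}
where $I_c$ is the interval of numbers whose expansion begins with $c$. Sinai and Ulcigrai \cite{SU} proved, for the Gauss measure, that $m_R(A,c)$ converges as $R\to\infty$ with $A$ and $c$ fixed. The limit $P(A,c)$ was computed by Ustinov \cite{U}. We study the total error
\[
D_N(R,A)=\sum_{c\in\N^N}|m_R(A,c)-P(A,c)|,
\]
and we let $N$ depend on $R$ in an arbitrary way. With $\lambda$ denoting Lebesgue measure, the answer is expressed through
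\[
F_N(R)=\lambda\{q_{N+1}>R\}=\lambda\{n_R\le N+1\}.
\]

\begin{teo}\label{main}
Let $\nu=\lambda$.

\noindent{\rm(i)} There is an absolute constant $C$ such that, for all $N\ge1$, $R\ge1$ and $A\ge1$,
\[
D_N(R,A)\le C\,F_N(R)\qquad\text{and}\qquad D_N(R,1)\ge C^{-1}F_N(R).
\]
{\rm(ii)} If $A$ is fixed, $R\to\infty$ and $1\le N=o(\ln R)$, then $D_N(R,A)\sim\kappa F_N(R)/A$. In particular, for fixed $N\ge1$,
\[
D_N(R,A)\sim\frac{\kappa}{A}\,\frac{(\ln R)^N}{N!\,R}.
\]
\end{teo}
The absolute constant $\kappa>0$ is defined in \S\ref{kappasec} as a mean absolute value attached to the error term of $\sum_{n\le x}\varphi(n)/n$. The next two theorems apply in particular to the Gauss measure, whose density is $1/((1+x)\ln2)$.

\begin{teo}\label{gauss}
Let $\rho$ be positive and H\"older continuous of exponent $1/2$ on $[0,1]$, and let $\eps>0$.

\noindent{\rm(i)} Uniformly in $N\ge1$, $R\ge1$ and $A\ge1$,
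\[
\frac1R\int_R^{2R}D_N(r,A)\,dr\ll_{\rho,\eps}R^{\eps}F_N(R)\qquad\text{and}\qquad D_N(R,1)\gg_\rho\frac{F_N(R)}{(\ln 2R)^2}.
\]
{\rm(ii)} For all $R\ge1$ and $A\ge1$ we have $D_N(R,A)\ll_{\rho,\eps,N}R^{-5/6+\eps}$.
\end{teo}
Only $O(\ln 2R)$ values of $N$ have $F_N(R)<1$. So (i) and Markov's inequality show that, for fixed $A$, the bound $D_N(R,A)\le R^\eps F_N(R)$ holds for all $N$ simultaneously, outside a set of $R$ of finite logarithmic measure.

\begin{teo}\label{cutoff}
Let $\nu$ be any absolutely continuous probability measure. Let $l=\pi^2/(12\ln2)$ and $\varsigma^2>0$ be the mean and the variance in the central limit theorem for $\ln q_n$, and let $\Phi$ be the standard normal distribution function. As $R\to\infty$, uniformly in $N\ge1$,
\[
\sup_{A\ge1}D_N(R,A)=\Phi\Big(\frac{lN-\ln R}{\varsigma\sqrt N}\Big)+o(1).
\]
Thus the left side tends to zero if and only if $(\ln R-lN)/\sqrt{\ln R}\to+\infty$.
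\end{teo}

\subsection{Earlier work.}
The proof in \cite{SU} rests on mixing and gives no rate. Ustinov replaced mixing by a count of pairs of consecutive denominators, and this is also our starting point. For Lebesgue measure and a \emph{single} block $c$ his method gives the error $O(R^{-1}\ln R)$; see \cite{U} and \cite[Proposition 1]{SSU}. For Lebesgue measure restricted to an interval, \cite[Proposition 3]{SSU} gives $O(R^{-1/2}\ln^3R)$. Other kinds of continued fractions are treated in \cite{C,BV}. Theorem \ref{main} shows that for $N=1$ the \emph{sum} of the errors over all blocks is still of order $R^{-1}\ln R$, and that each further entry costs exactly one logarithm.

A non-constant density brings in Kloosterman sums. For a single block and the Gauss measure, the exponent $5/6$ can be deduced from the bound of Blomer, Risager and Shparlinski \cite{BRS} on the discrepancy of modular inverses. The point of Theorem \ref{gauss}(ii) is that summing over all blocks loses nothing in the exponent. A total variation cutoff for the initial entries of a random rational number is the subject of \cite{TV}; Theorem \ref{cutoff} is a counterpart of it for the renewal problem.

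\subsection{Outline.}
Notation is fixed in \S\ref{defsec}. In \S\ref{redsec} the error on a block $c$ is expressed through the discrepancy of primitive lattice points in a triangle whose slope is $[c_{N-1},\dots,c_0]$. The theorems are deduced in \S\ref{proofsec} from two estimates for this discrepancy. M\"obius inversion alone loses a logarithm, but only when $c$ has a large entry. In \S\ref{sievesec} we remove the loss by averaging over that entry with the large sieve. Non-constant densities are handled in \S\ref{spectralsec} by the resolvent method of Selberg \cite{Se} and of Goldfeld and Sarnak \cite{GS}.

\section{Definitions.}\label{defsec}
Except in the proof of Theorem \ref{cutoff}, $\rho$ is H\"older continuous of exponent $1/2$. Implied constants may depend on $\rho$ and $\eps$. Unless we say otherwise, they do not depend on $N$, $R$, $A$ or $c$. We write $e(x)=e^{2\pi ix}$ and $\psi(x)=\{x\}-\frac12$. The distance from $x$ to $\mathbb Z$ is $\|x\|$, and $\mu$ is the M\"obius function.

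\subsection{Words and cylinders.}
A word is a finite string $w=(a_1,\dots,a_n)$ of positive integers. Its reversal is $w^*$, and juxtaposition means concatenation. Put
\[
q_w=q_n,\qquad q'_w=q_{n-1},\qquad \xi_w=[a_1,\dots,a_n],\qquad x_w=q'_w/q_w=[a_n,\dots,a_1].
\]
For the empty word $q_w=1$ and $q_w'=\xi_w=x_w=0$. The cylinder $I_w$ is taken to be an open interval; one of its endpoints is $\xi_w$. We use the standard relations $q_{w^*}=q_w$, $\prod a_i\le q_w\le\prod(1+a_i)$ and
\begin{equation}\label{cont}
|I_w|=\frac1{q_w^2(1+x_w)},\qquad q_{vw^*}=q_vq_w(1+x_vx_w),\qquad q_{vbw^*}=q_vq_w(b+x_v+x_w),
\end{equation}
where $v,w$ are words and $b\in\N$. In particular $\sum_{c\in\N^N}q_c^{-2}\le2$. For $c\in\N^N$ we write $c'=(c_1,\dots,c_{N-1})$.

\begin{rem}\label{two}
Each reduced fraction $u/q\in(0,1)$ equals $x_w$ for exactly two words $w$. They have $q_w=q$, and their values of $\xi_w$ are $\bar u/q$ and $1-\bar u/q$, where $u\bar u\equiv1\pmod q$ and $0<\bar u<q$. The words with $x_w\in I_c$ are exactly the words $vc^*$ with $q_v\ge2$. The only other words ending in $c^*$ are $c^*$ and $1c^*$.
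\end{rem}

\subsection{The function $F_N$.}
Put $S_N(R)=\sum_{c\in\N^N,\ q_c\le R}1/q_c$. Note that $F_N(R)$ increases with $N$ and that $F_{-1}(R)=0$.

\begin{lemma}\label{Flemma}
Let $R\ge1$.

\noindent{\rm(a)} For $N\ge0$ we have $F_N(R)\asymp\sum_{c\in\N^N}q_c^{-2}\min(1,q_c/R)$. In particular
\[
F_0(R)\asymp\frac1R,\qquad F_1(R)\asymp\frac{\ln2R}R,\qquad F_N(R/2)\ll F_N(R),\qquad S_N(2R)\ll RF_N(R).
\]
{\rm(b)} For $N\ge1$ we have $F_N(R)=S_N(R)/R+O(F_{N-1}(R))$ and
\[
N^{-1}F_{N-1}(R)\ln R\ll F_N(R)\ll F_{N-1}(R)\ln2R.
\]
{\rm(c)} For fixed $N\ge 1$ we have $F_N(R)\sim(\ln R)^N/(N!\,R)$ as $R\to\infty$.
\end{lemma}
\begin{proof}
The part of $I_c$ where $a_{N+1}\ge k$ has length $1/(q_c(kq_c+q'_c))$. Hence
\[
F_N(R)=F_{N-1}(R)+\sum_{q_c\le R}\frac1{q_c(R+\vartheta_cq_c)},\qquad 0<\vartheta_c\le1,
\]
and $F_{N-1}(R)=\sum_{q_c>R}|I_c|$. This gives (a). At most $RS_{N-1}(R)$ blocks have $q_c\le R$, which gives the first claim of (b). The upper bound in (b) then follows from $S_N(R)\le(1+\ln R)S_{N-1}(R)$.

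For the lower bound we split one entry into two. For all $Y>0$,
\[
\sum_{k>Y/4}k^{-2}\ln(1+k)\ll\sum_{jk>Y}(jk)^{-2}.
\]
Fix $i$, write $c=vc_iw$, and take $Y=R/(q_vq_w)$. By \eqref{cont}, $q_c>R$ forces $c_i>Y/4$, while $jk>Y$ forces $q_{vjkw}>R$. Summing over $v$ and $w$ we get $\sum_{q_c>R}q_c^{-2}\ln(1+c_i)\ll F_N(R)$. Now sum over $i$ and use $\sum_i\ln(1+c_i)\ge\ln q_c$.

Finally, $\prod c_i\le q_c\le\prod(1+c_i)$ gives $S_N(R)\sim(\ln R)^N/N!$, so (c) follows from (b).
\end{proof}

\subsection{The constant $\kappa$.}\label{kappasec}
Let $\langle G\rangle$ denote the mean of a periodic function $G$, and set
\[
H_K(x)=-\sum_{d\le K}\frac{\mu(d)}d\,\psi\Big(\frac xd\Big),\qquad \kappa=\lim_{K\to\infty}\langle|H_K|\rangle .
\]
The $H_K$ are the truncations of the usual series for $\sum_{n\le x}\varphi(n)/n-6x/\pi^2$. The mean square and the distribution of this error term were studied in \cite{Ch,ES}. Since $\langle\psi(x/d)\psi(x/d')\rangle=\gcd(d,d')^2/(12dd')$, the $H_K$ form a Cauchy sequence in mean square, so the limit exists. Since $\langle H_K(x)\sin2\pi x\rangle\to3/\pi^3$, it is positive.

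\subsection{Counting functions.}
For $X>0$, $0\le\theta\le1$ and an interval $J\subset(0,1)$, put
\[
\Delta(X,\theta,J)=\sum_{\substack{w:\ x_w\in J\\ q_w(1+\theta x_w)\le X}}\rho(\xi_w)-\frac{6X^2}{\pi^2}\int_J\frac{dx}{(1+\theta x)^2},
\]
and $\Delta(X,\theta)=\Delta(X,\theta,(0,1))$. For a function $f$ of bounded variation on $(0,1)$, put
\begin{gather}
E_t(f)=\sum_{2\le q_w\le t}\rho(\xi_w)f(x_w)-\frac{6t^2}{\pi^2}\int_0^1f,\notag\\
\Lambda_T(f)=\int_{(T,\infty)}\frac{dE_t(f)}{t^2}=-\frac{E_T(f)}{T^2}+2\int_T^\infty\frac{E_t(f)}{t^3}\,dt.\label{Lambda}
\end{gather}
The integrals converge by \eqref{crude} below. We write $E_t(J)$ and $\Lambda_T(J)$ when $f=\one_J$. Clearly $E_t(J)=\Delta(t,0,J)$. We also have $\rho(\xi_{vc^*})=\rho(\xi_v)+O(1/q_v)$, so Remark \ref{two} and \eqref{cont} give
\begin{equation}\label{renorm}
E_t(I_c)=\Delta(t/q_c,x_c)+O(t/q_c),\qquad\text{with no error term if }\rho=1.
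\end{equation}

\section{Reduction to a counting problem.}\label{redsec}
\subsection{Estimates for Lebesgue measure.}
Let $\rho=1$. The Farey fractions of order $t$ have discrepancy $O(1/t)$ \cite{Ni}, and $\sum_{n\le t}\varphi(n)=3t^2/\pi^2+O(t(\ln 2t)^{2/3+\eps})$ \cite{W}. So, uniformly in $J$ and $t\ge1$,
\begin{equation}\label{walfisz}
E_t(J)\ll t(\ln2t)^{3/4},\qquad \Lambda_t(J)\ll t^{-1}(\ln2t)^{3/4}.
\end{equation}
From now on $K\ge1$ is a power of $2$. Define
\[
\Psi(Y,\theta)=\sum_{1\le u\le Y/(1+\theta)}\psi(Y-\theta u),\qquad \Sigma_K(X,\theta)=\sum_{K<d\le X/K}\mu(d)\Psi(X/d,\theta).
\]

\begin{lemma}\label{mobius}
For $\rho=1$ and $X\ge1$,
\[
\tfrac12\Delta(X,\theta)=-\sum_{d\le\min(K,X/K)}\mu(d)\Psi(X/d,\theta)-\Sigma_K(X,\theta)+O(X/K)+X\delta_K(X,\theta),
\]
where $\delta_K\ll_K1$, and $\delta_K(X,\theta)\to0$ as $X\to\infty$, uniformly in $\theta$.
\end{lemma}
\begin{proof}
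Let $L(Y)$ count the integer pairs $1\le u\le q$ with $q+\theta u\le Y$. Counting $q$ for each $u$ gives
\[
L(Y)=\frac{Y^2}{2(1+\theta)}-\frac{\theta Y}{2(1+\theta)}-\Psi(Y,\theta)+O(1).
\]
By M\"obius inversion, $\frac12\Delta(X,\theta)=\sum_d\mu(d)\big(L(X/d)-\frac{X^2}{2d^2(1+\theta)}\big)+O(1)$. For $d\le X/K$ insert the formula for $L$. By the prime number theorem, $X\sum_{d\le X/K}\mu(d)/d$ and $X^2\sum_{d>X/K}\mu(d)/d^2$ are $o(X)$ for fixed $K$. The same holds for $\sum_{d>X/K}\mu(d)L(X/d)$, which is a sum of at most $K^2$ sums of $\mu$ over subintervals of $[1,X]$.
\end{proof}

\begin{prop}\label{sieve}
Let $N\ge1$ and $1\le R\le t$. For every set $\mathcal S$ of blocks $c\in\N^N$ with $q_c\le R$,
\[
\sum_{c\in\mathcal S}|\Sigma_K(t/q_c,x_c)|\ll K^{-1/10}\,t\,S_N(2R)+t\ln(2t)\sum_{c\in\mathcal S}q_c^{-2}.
\]
\end{prop}
\noindent The proof is given in \S\ref{sievesec}. Taking $K=1$ and using \eqref{renorm} and Lemma \ref{mobius}, we obtain for $\rho=1$
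\begin{equation}\label{ell1}
\sum_{c\in\N^N,\ q_c\le R}|E_t(I_c)|\ll tS_N(2R)+t\ln2t\qquad(1\le R\le t).
\end{equation}
By \eqref{walfisz} this also holds for $N=0$.

\subsection{Estimates for H\"older densities.}
\begin{prop}\label{spectral}
Uniformly in $X\ge1$, $t\ge1$, $\theta$ and $J$,
\begin{gather}
\Delta(X,\theta,J)\ll X^{4/3+\eps},\qquad \frac1X\int_X^{2X}|\Delta(Y,\theta,J)|^2\,dY\ll X^{2+\eps},\label{sp1}\\
E_t(J)\ll t^{7/6+\eps},\qquad \sum_{c\in\N^N,\ q_c\le t}|E_t(I_c)|\ll_Nt^{7/6+\eps}.\label{sp2}
\end{gather}
\end{prop}
\noindent The proof is given in \S\ref{spectralsec}. For $t<q_c$ the sum in $E_t(I_c)$ is empty. Hence, for $t\ge1$,
\begin{equation}\label{crude}
E_t(J)\ll t^{3/2},\qquad E_t(I_c)\ll\min\big((t/q_c)^2,(t/q_c)^{3/2}\big).
\end{equation}

\subsection{The error on a cylinder.}
For $0<x<1$ and $k\in\N$ put
\[
f(x)=\frac{\one_{x<1/A}}{1+x},\qquad g_k(x)=\frac{\one_{k+x>A}}{(k+x)(k+x+1)},\qquad f_c=\inf_{I_c}f\in[0,1].
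\]

\begin{lemma}\label{reduction}
There is a measure $\varpi$ on the set of subintervals of $(0,1)$, of total mass $O(1)$ and depending only on $N$ and $A$, with the following property. Put $\mathcal R=\int(|\Lambda_R(J)|+|\Lambda_{AR}(J)|)\,d\varpi(J)$. Then for $c\in\N^N$
\begin{equation}\label{red1}
m_R(A,c)-P(A,c)=f_c\Lambda_{AR}(I_c)+O\big(c_0^{-2}|\Lambda_R(I_{c'})|+q_c^{-2}\one_{q_c>R/2}\big)+r_c,
\end{equation}
where $\sum_c|r_c|\ll\mathcal R+1/R$. Moreover
\begin{equation}\label{red2}
D_N(R,A)=\sum_{\substack{c\in\N^N\\ q_c\le R}}f_c|\Lambda_{AR}(I_c)|+O\Big(\sum_{\substack{c'\in\N^{N-1}\\ q_{c'}\le R}}|\Lambda_R(I_{c'})|+F_{N-1}(R)+\mathcal R\Big).
\end{equation}
\end{lemma}
\begin{proof}
Let $\tilde m_R$ be the sum of $\nu(I_w)$ over the words with $x_w\in I_c$, $q'_w\le R$ and $q_w>AR$. By Remark \ref{two}, $m_R(A,c)=\tilde m_R+O(q_c^{-2}\one_{q_c>R/2})$.

We first identify the limit of $\tilde m_R$. By \eqref{crude}, the measures $\sum_w\nu(I_w)\delta_{(x_w,q_w/R)}$ converge vaguely on $(0,1)\times(0,\infty)$ to $\frac{12}{\pi^2}\frac{dx\,dr}{(1+x)r}$. These measures give mass at most one to $\{xr\le1<r\}$, and the limit gives it mass one. So the restrictions to this set converge weakly, and $\tilde m_R\to P(A,c)$.

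Next, note the identity
\[
\one_{q'_w\le R,\ q_w>AR}=\one_{x_w<1/A}\,\big(\one_{q'_w\le R}-\one_{q_w\le AR}\big).
\]
For $L>1$ it gives
\[
\tilde m_R-\tilde m_{LR}=\sum_{x_w\in I_c}\nu(I_w)\one_{x_w<1/A}\big(\one_{AR<q_w\le ALR}-\one_{R<q'_w\le LR}\big).
\]
Write $w=vc_0$, so that $x_v\in I_{c'}$ and $q_v=q_w'$. The quantity $\nu(I_w)\one_{x_w<1/A}$ equals both
\[
q_w^{-2}\rho(\xi_w)f(x_w)+O(q_w^{-3})\qquad\text{and}\qquad q_v^{-2}\rho(\xi_v)g_{c_0}(x_v)+O(c_0^{-2}q_v^{-3}).
\]
Use the first expression with the first indicator and the second with the second. The errors, summed over $c$, are $O(1/R)$. The substitution $x=1/(c_0+y)$ shows that $\int_{I_c}f=\int_{I_{c'}}g_{c_0}$, so the two main terms cancel. Letting $L\to\infty$ we find
\[
\tilde m_R-P(A,c)=\Lambda_{AR}(f\one_{I_c})-\Lambda_R(g_{c_0}\one_{I_{c'}})+r'_c,\qquad \sum_c|r'_c|\ll1/R.
\]
Now write $f\one_{I_c}=f_c\one_{I_c}+\int\one_{I_c\cap\{f>y\}}\,dy$, with $y$ running from $\inf_{I_c}f$ to $\sup_{I_c}f$, and do the same for $g_{c_0}\one_{I_{c'}}$. All the level sets are intervals. The oscillations of $f$ and of $g_{c_0}$ on these cylinders have sum $O(1)$, because $f$ has variation $O(1)$ and $g_k$ has variation $O(k^{-2})$. This defines $\varpi$ and proves \eqref{red1}.

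To deduce \eqref{red2}, note that $1/R+\sum_{q_c>R/2}q_c^{-2}\ll F_{N-1}(R)$ by Lemma \ref{Flemma}. It remains to treat the blocks with $q_c>R$. If $q_{c'}>R$, then $m_R(A,c)=0$ and $P(A,c)\ll q_{c'}^{-2}c_0^{-2}\ln(1+c_0)$. These blocks contribute $O(F_{N-2}(R))$. If $q_{c'}\le R<q_c$, then \eqref{crude} gives $\Lambda_{AR}(I_c)\ll q_c^{-2}(1+\ln(q_c/R))$. As $c_0$ varies, $q_c$ runs through a progression with difference $q_{c'}$, so the sum over $c_0$ is $O(1/(Rq_{c'}))$. The sum over $c'$ is $O(S_{N-1}(R)/R)=O(F_{N-1}(R))$.
\end{proof}

\subsection{First lower bounds.}
\begin{lemma}\label{easy}
We have $D_1(R,1)\gg1/R$. For $N\ge2$ we have $D_N(R,1)\ge\nu\{q_{N-1}>R\}$ and $D_N(R,1)\ge\frac12D_{N-1}(R,1)$.
\end{lemma}
\begin{proof}
By \eqref{crude} and partial summation,
\[
m_R(1,k)\le k^{-2}\sum_{q_v\le R}q_v^{-2}\big(\rho(\xi_v)+O(1/q_v)\big)=k^{-2}\Big(\frac{12}{\pi^2}\ln R+O(1)\Big).
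\]
On the other hand $P(1,k)=k^{-2}(\frac{12}{\pi^2}\ln k+O(1))$. The difference is at least $k^{-2}$ once $k/R$ exceeds a constant, which proves the first claim. The second holds because $\sum_cP(1,c)=1$ and $\sum_cm_R(1,c)=1-\nu\{q_{N-1}>R\}$. Summing over $c_{N-1}$ gives $D_{N-1}(R,1)\le D_N(R,1)+\nu\{n_R=N-1\}$, and the third claim follows from the second.
\end{proof}

\section{Distance to the limiting distribution.}\label{proofsec}
\begin{proof}[Proof of Theorem \ref{main}]
\emph{The upper bound.} By \eqref{Lambda}, \eqref{ell1} and Lemma \ref{Flemma}, for $N\ge0$ and $T\ge R$,
\begin{equation}\label{Lsum}
\sum_{c\in\N^N,\ q_c\le R}|\Lambda_T(I_c)|\ll\frac{S_N(2R)+\ln2R}R\ll F_N(R)+F_1(R).
\end{equation}
By \eqref{walfisz}, $\mathcal R\ll(\ln2R)^{3/4}/R$. So \eqref{red2} gives $D_N(R,A)\ll F_N(R)$ for $N\ge1$.

\medskip
\emph{The asymptotic formula.} Fix $A$. We show that $D_N(R,A)\sim\kappa F_N(R)/A$ along every sequence of pairs $(N,R)$ with $N\ge 1$ and
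\begin{equation}\label{regime}
F_{N-1}(R)=o(F_N(R)).
\end{equation}
By Lemma \ref{Flemma}(b),(c) this contains part (ii). Put $S=S_N(R)$. Along the sequence, Lemma \ref{Flemma} shows that $R\to\infty$, that $S\sim RF_N(R)\gg\ln R$ and that $S_{N-1}(R)=o(S)$. For the terms with $N\ge2$ it also gives $\ln R=o(S)$. The error term in \eqref{red2} is $o(F_N(R))$: for its first sum use \eqref{Lsum} if $N\ge2$ and \eqref{walfisz} if $N=1$.

Choose a block $c$ with $q_c\le R$ at random, with probability $1/(Sq_c)$, and put
\[
X=R/q_c,\qquad\theta=x_c,\qquad b=c_{N-1},\qquad \Xi(r)=\frac{\Delta(rX,\theta)}{2rX}\quad(r\ge1).
\]
By \eqref{Lambda} and \eqref{renorm}, the main term of \eqref{red2} equals
\begin{equation}\label{expect}
\frac SR\ \E\Big(f_c\,\Big|\frac2A\,\Xi(A)-4\int_A^\infty\Xi(r)\frac{dr}{r^2}\Big|\Big).
\end{equation}
By \eqref{ell1}, $\E|\Xi(r)|\ll1+\ln r$. We need two facts about the random block.
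\begin{itemize}
\item[(P1)] Each of $c_0$, $b$, $X$ and $|\ln(b/X)|$ tends to infinity in probability.
\item[(P2)] If $G$ is periodic and Riemann integrable, then $\E(\one_{b>X}G(X))\to\frac12\langle G\rangle$.
\end{itemize}
To prove them, fix $v=(c_0,\dots,c_{N-2})$ and put $Y=R/q_v\ge1$. Then $X=Y/(b+x_v)$, the block has probability $1/(Sq_v(b+x_v))$, and $\sum_b1/(b+x_v)=\ln Y+O(1)$. A bounded error in such a sum over $b$ contributes in total $O(S_{N-1}(R)/S)=o(1)$. Each of the conditions $b\le M$, $X\le M$ and $|\ln(b/X)|\le M$ confines $b$ to a range on which $\sum1/(b+x_v)\ll_M1$. The event $c_0\le M$ is treated in the same way, using $q_c\ge c_0q_{c'}$. This proves (P1).

For (P2) we may therefore keep only the terms with $b>MX$, where $M$ is large and fixed. Consecutive values of $X$ then differ by $X/(b+x_v+1)<1/M$. So $\sum_bG(X)/(b+x_v)$ is a Riemann sum for $\int_1^{\sqrt{Y/M}}G(X)\,dX/X$. It differs from $\frac12\langle G\rangle\ln Y$ by at most $\eta(M)\ln Y+O_{M,G}(1)$, where $\eta(M)\to0$ as $M\to\infty$. This proves (P2).

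We now claim that, for fixed $r\ge1$ and $K$,
\begin{equation}\label{claim}
\limsup\ \E\big|\Xi(r)-\one_{b>X}H_K(rX)\big|\ll K^{-1/10},
\end{equation}
with an absolute constant. Apply Lemma \ref{mobius} at $rX$. The term $\delta_K$ contributes $o(1)$ by (P1). If $N\ge2$, Proposition \ref{sieve} with $t=rR$ shows that $\Sigma_K$ contributes $O(K^{-1/10})+o(1)$, since $\ln R=o(S)$. If $N=1$, the proposition gives the same bound on the set $\mathcal S=\{b>K\}$, where $\sum q_c^{-2}\le1/K$. On the remaining set, \eqref{walfisz} gives directly $\E(\one_{b\le K}|\Xi(r)|)\ll K(\ln2rR)^{3/4}/S=o(1)$.

It remains to examine the bounded variables $\Psi(rX/d,\theta)/(rX)$ for $d\le K$. By (P1) we may assume that $b$ and $X$ are large and that $b/X$ is very small or very large. We have $|\theta-1/b|\le b^{-2}$, so any $b$ consecutive terms of $\Psi$ have sum $O(1)$. Hence $\Psi(rX/d,\theta)\ll rX/b+b$, which is $o(X)$ if $b/X\to0$. If $b/X\to\infty$, then $\theta u\le rX/b\to0$ in every term. So
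\[
\frac{\Psi(rX/d,\theta)}{rX}=\frac1d\,\psi\Big(\frac{rX}d\Big)+o(1)
\]
unless $\{rX/d\}\le rX/b$, and this exception has probability $o(1)$ by (P2). This proves \eqref{claim}.

Insert \eqref{claim} in \eqref{expect}, using Fatou's lemma with the majorant $O_K(1+\ln r)$ for the integral. Since $H_K$ is periodic with mean zero, $\int_A^\infty H_K(rX)r^{-2}dr\ll_K1/X$. Also $f_c\to1$ in probability, by (P1). By (P2) the expectation in \eqref{expect} is therefore $\langle|H_K|\rangle/A+O(K^{-1/10})+o(1)$. Letting $K\to\infty$ gives the asymptotic formula.

\medskip
\emph{The lower bound.} Write $D_N=D_N(R,1)$ and $F_N=F_N(R)$. There is an absolute $\delta>0$ such that $F_{N-1}\le\delta F_N$ implies $D_N\ge\kappa F_N/2$. Otherwise some sequence satisfying \eqref{regime} would contradict what we have just proved. Hence
\[
F_N\ll D_N+F_{N-1}\qquad\text{for all }N\ge1,\ R\ge1.
\]
For $N=1$, Lemma \ref{easy} gives $F_0\ll D_1$, so $F_1\ll D_1$. For $N\ge2$ we apply the inequality twice and then Lemma \ref{easy}, to get $F_N\ll D_N+D_{N-1}+F_{N-2}\ll D_N$.
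\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
We may assume that $\eps$ is small. By \eqref{renorm} and \eqref{sp1}, for $y\ge1$ and $q_c\le2R$ the mean of $|E_{yr}(I_c)|$ over $r\in[R,2R]$ is $O((yR/q_c)^{1+\eps})$. By \eqref{Lambda}, the mean of $|\Lambda_{Ar}(I_c)|$ is then $O(R^{\eps-1}/q_c)$, uniformly in $A\ge1$. In the same way the mean of $|\Lambda_{Ar}(J)|$ is $O(R^{\eps-1})$. As $\varpi$ does not depend on $r$, \eqref{red2} gives
\[
\frac1R\int_R^{2R}D_N(r,A)\,dr\ll R^{\eps-1}\big(S_N(2R)+S_{N-1}(2R)+1\big)+F_{N-1}(R)\ll R^\eps F_N(R).
\]
By Lemma \ref{easy} and the positivity of $\rho$, we have $D_N(R,1)\gg F_{\max(N-2,0)}(R)$. Lemma \ref{Flemma}(b) turns this into the lower bound in (i). Part (ii) follows by inserting \eqref{sp2} and Lemma \ref{Flemma} in \eqref{red2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cutoff}]
Replacing $\rho$ by another density $\tilde\rho$ changes $D_N(R,A)$ by at most $\|\rho-\tilde\rho\|_1$. So we may assume that $\rho$ is Lipschitz. Put $R'=R/\ln R$. By \eqref{crude}, $\Lambda_T(I_w)\ll q_w^{-2}(\ln R)^{-1/2}$ whenever $q_w\le R'$ and $T\ge R$, and $\mathcal R\ll R^{-1/2}$. So \eqref{red1} gives, uniformly in $N$ and $A$,
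\begin{equation}\label{good}
\sum_{q_c\le R'}|m_R(A,c)-P(A,c)|=o(1).
\end{equation}
The variable $(\ln q_n-ln)/(\varsigma\sqrt n)$ is asymptotically standard normal \cite{Ib}. This holds under every absolutely continuous probability measure \cite{Ea}, because $\ln q_n$ is within $O(1)$ of a Birkhoff sum of the Gauss map. Apply it to $\nu$ and to the measure with density $\frac{12}{\pi^2}\frac{\ln(1/x)}{1+x}$. With $\Phi_0$ denoting the main term in the theorem, we get
\[
\sum_cm_R(1,c)=\nu\{q_{N-1}\le R\}=1-\Phi_0+o(1),\qquad \sum_{q_c>R'}P(1,c)=\Phi_0+o(1).
\]
These relations are uniform for $N\ge\ln R/(2l)$, since then $\ln\ln R=o(\sqrt N)$. For smaller $N$ they hold by monotonicity in $N$, with $\Phi_0=o(1)$. Together with \eqref{good} they force $\sum_{q_c>R'}m_R(1,c)=o(1)$. Therefore $D_N(R,A)=\sum_{q_c>R'}P(A,c)+o(1)$ uniformly in $A$. The last sum is largest at $A=1$.
\end{proof}

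\section{Averaging over a large entry.}\label{sievesec}
We use three standard tools. Vaaler's lemma \cite{V} gives, for each integer $n\ge0$ and all real $x$,
\[
\Big|\psi(x)-\sum_{0<|h|\le n}\alpha_he(hx)\Big|\le\sum_{|h|\le n}\beta_he(hx),\qquad \alpha_h\ll\frac1{|h|},\quad\beta_h\ll\frac1{n+1}.
\]
The mean value theorem \cite{MV} states that, for $\delta$-spaced real numbers $\gamma_j$ and an interval $\mathcal I$,
\begin{equation}\label{MVT}
\int_{\mathcal I}\Big|\sum_jz_je(\gamma_jx)\Big|^2dx\ll(|\mathcal I|+\delta^{-1})\sum_j|z_j|^2 .
\end{equation}
Gallagher's inequality \cite{G} states that $\sum_j|G(x_j)|^2\ll\delta^{-1}\int_{\mathcal I}|G|^2+\int_{\mathcal I}|GG'|$ for $\delta$-spaced points $x_j$ of an interval $\mathcal I$ of length at least $\delta$.

\begin{proof}[Proof of Proposition \ref{sieve}]
Write $X=X_c=t/q_c$ and $\theta=x_c$. Split the blocks into classes $X_0\le X<2X_0$, and split the sum $\Sigma_K$ into pieces $M<d\le2M$, where $X_0$ and $M$ are powers of $2$. Put
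\[
Y=X_0/M,\qquad Q=\min(M,Y)^{1/10}.
\]
Only pieces with $M\ge K$ and $Y\ge K$ occur. Vaaler's lemma with $n=\min(\lfloor Q\rfloor,q_c-1)$ bounds a piece by a constant times
\begin{equation}\label{piece}
\frac X{q_c}+\frac XQ+\sum_{1\le h\le n}\frac{|T_{h,\mu}(c)|+|T_{h,1}(c)|}h,
\end{equation}
where, for $z=\mu$ or $z=1$,
\[
T_{h,z}(c)=\sum_{M<d\le\min(2M,X/K)}z(d)\,e(hX/d)\sum_{1\le u\le X/((1+\theta)d)}e(-h\theta u).
\]
Each $c$ has $O(\ln2t)$ pieces, so the terms $X/q_c=t/q_c^2$ give the second term of the proposition. We shall show that the other terms of \eqref{piece}, summed over a class, are
\begin{equation}\label{goal}
\ll\frac1Q\sum_{\substack{c\in\N^N,\ q_c\le2R\\ X_0/2\le X_c\le4X_0}}X_c .
\end{equation}
This is enough, because $\sum_M1/Q\ll K^{-1/10}$ for each $X_0$, and each $c$ occurs in \eqref{goal} for $O(1)$ values of $X_0$.

If $\|h\theta\|\ge Q^2/Y$ for all $1\le h\le n$, summing the geometric series gives $T_{h,z}(c)\ll X/Q^2$. Such blocks satisfy \eqref{goal}. Suppose instead that $\|h\theta\|<Q^2/Y$ for some $1\le h\le n$. Write $\theta=[b_1,\dots,b_N]$ with $b_i=c_{N-i}$, and let $1=r_0\le r_1\le\dots\le r_N=q_c$ be the denominators of its convergents. Since $h<q_c$, there is a $j$ with $r_{j-1}\le h<r_j$. By the best approximation property,
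\[
\frac{Q^2}Y>\|h\theta\|\ge\frac1{2r_j}\ge\frac1{4b_jQ}.
\]
Thus $b_j>Y/(4Q^3)$. Also $j\ll\ln2Q$, because $r_{j-1}\le Q$.

Fix $j$. Divide $\N^N$ into families in which $b_j$ runs through a range $B\le b_j<2B$, with $B$ a power of $2$, and all other entries are fixed. Let $\mathcal F$ be a family containing a block of our class with $b_j>Y/(4Q^3)$. Then $B\gg Y/Q^3$. By \eqref{cont}, on $\mathcal F$ the number $q_c$ is proportional to $b_j+\beta$ for a fixed $\beta\in[0,2]$. So all $c\in\mathcal F$ have $q_c\le2R$, and the points $X_c$ lie in $[X_0/2,4X_0]$ with gaps $\gg X_0/B$.

For $1\le h\le Q$ and $M'\le2M$ put $G_{M'}(x)=\sum_{M<d\le M'}z(d)e(hx/d)$. Exchanging the sums over $d$ and $u$ gives
\[
|T_{h,z}(c)|\le4Y\max_{M'}|G_{M'}(X_c)| .
\]
The frequencies $h/d$ are at most $Q/M$ and are $1/(4M^2)$-spaced. Gallagher's inequality and \eqref{MVT} give, for each $M'$,
\[
\sum_{c\in\mathcal F}|G_{M'}(X_c)|^2\ll\Big(\frac B{X_0}+\frac QM\Big)(X_0+M^2)M=(B+QY)M^2\Big(\frac1M+\frac1Y\Big)\ll\frac{BM^2}{Q^6}.
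\]
At the cost of an error $O(M/Q^2)$ we may restrict the maximum to $O(Q^2)$ equally spaced values of $M'$. Hence
\[
\sum_{c\in\mathcal F}\max_{M'}|G_{M'}(X_c)|^2\ll\frac{BM^2}{Q^4},\qquad\text{and so}\qquad\sum_{c\in\mathcal F}|T_{h,z}(c)|\ll\frac1{Q^2}\sum_{c\in\mathcal F}X_c .
\]
For fixed $j$ the families are disjoint. The sums over $h$ and $j$ cost a factor $O(\ln^22Q)=O(Q)$. This proves \eqref{goal}.
\end{proof}

\section{Sums over modular inverses.}\label{spectralsec}
Put $h(x)=\rho(x)+\rho(1-x)-2$ on $[0,1]$. This extends to an even $1$-periodic function of mean zero, H\"older of exponent $1/2$. For $\rho=1$, M\"obius inversion and the trivial lattice point estimate give $\Delta(X,\theta,J)\ll X\ln2X$. By Remark \ref{two}, passing from the density $1$ to $\rho$ adds to $\Delta(X,\theta,J)$ the sum
\[
\K(X,\theta,J)=\sum_{u/q\in J,\ q+\theta u\le X}h(\bar u/q),
\]
taken over reduced fractions. We estimate it through the series
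\[
Z_n(s)=\sum_{q\ge1}q^{-2s}\sum_{\substack{u\bmod q\\ \gcd(u,q)=1}}h(\bar u/q)\,e(nu/q),\qquad n\in\mathbb Z,\quad\sigma=\Re s>1.
\]

\subsection{A mean square bound.}
The following lemma adapts \cite{Se,GS}. A related second moment, obtained from Kuznetsov's formula, appears in \cite{BRS}.

\begin{lemma}\label{zeta}
Each $Z_n$ extends holomorphically to $\sigma>1/2$. If $1/2<\sigma_0\le\sigma\le5/4$ and $M\ge1$, then
\[
\sum_{|n|\le M}|Z_n(s)|^2\ll_{\sigma_0}M+|s|^{2\sigma}.
\]
\end{lemma}
\begin{proof}
Extend $h$ to the upper half-plane $\mathbb H$ by the Poisson integral. For $z=x+iy$ and real $x_0$ we have $h(z)-h(x_0)\ll|z-x_0|^{1/2}$ and $\partial_yh\ll y^{-1/2}$. Both $h$ and $\partial_yh$ decay exponentially as $y\to\infty$. With $\Gamma=\mathrm{PSL}_2(\mathbb Z)$, put
\[
U(z,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(y^sh)(\gamma z),\qquad V(z,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(y^{s+1}\partial_yh)(\gamma z).
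\]
Comparison with Eisenstein series shows that $U$ is bounded for $\sigma>1$. It also shows that $V$ is holomorphic for $\sigma>1/2$, and uniformly bounded for $\sigma_0\le\sigma\le5/4$. By unfolding, both are orthogonal to the constants in $L^2(\Gamma\backslash\mathbb H)$. Let $\mathcal L=-y^2(\partial_x^2+\partial_y^2)$. As $h$ is harmonic,
\[
(\mathcal L-s(1-s))U=-2sV\qquad(\sigma>1).
\]
On the complement of the constants the spectrum of $\mathcal L$ lies in $[1/4,\infty)$; see \cite{Iw}. The distance from $s(1-s)$ to this ray is at least $(\sigma-\frac12)|s-\frac12|\gg|s|$. So $U$ continues holomorphically to $\sigma>1/2$ as an $L^2$-valued function, with $\|U\|_2\ll1$ in our strip. An orbit of $\Gamma$ meets $\{0\le x<1,\ y\ge Y\}$ in $O(1+1/Y)$ points \cite[Lemma 2.10]{Iw}. Hence, for any fixed $C>1$,
\begin{equation}\label{Ustrip}
\int_{Y/C}^{CY}\int_0^1|U|^2\,dx\,\frac{dy}y\ll1+Y.
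\end{equation}

For $\sigma>1$ put $U_0(z,s)=\sum y^s|qz-u|^{-2s}h(\bar u/q)$, summed over all reduced $u/q\in\mathbb Q$ with $q\ge1$. If $\gamma$ has bottom row $(q,-u)$, then $\gamma\infty\equiv-\bar u/q\pmod 1$ and $|\gamma z-\gamma\infty|=1/(q|qz-u|)$. Therefore
\[
|U-U_0|\ll1+\sum_{u/q}\frac{y^\sigma}{|qz-u|^{2\sigma}}\min\Big(1,\frac1{(q|qz-u|)^{1/2}}\Big).
\]
Consider the terms with $Q\le q<2Q$, whose fractions are $1/(4Q^2)$-spaced. If $Q^2y\ge1$, the second term of the minimum bounds their sum by $O((Q^2y)^{1/2-\sigma})$. If $Q^2y<1$, the first term shows that their sum is $O((Q^2y)^{-\sigma})$, with integral $O((Q^2y)^{1-\sigma})$ over $0<x<1$. In both cases its $L^2(0,1)$ norm is $O((Q^2y)^{1/2-\sigma})$. So the series for $U-U_0$ converges locally uniformly for $\sigma>1/2$, and its $L^2(0,1)$ norm is $O(1+y^{1/2-\sigma})$. Thus $U_0$ continues to $\sigma>1/2$, and it satisfies \eqref{Ustrip} with $1+Y+Y^{1-2\sigma}$ on the right.

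For $\sigma>1$ we have
\[
\int_0^1U_0(z,s)e(nx)\,dx=y^{1-s}k_s(ny)Z_n(s),\qquad k_s(\xi)=\int_{\mathbb R}\frac{e(\xi x)}{(1+x^2)^s}\,dx .
\]
For no $s$ with $\sigma>1/2$ does $k_s(ny)$ vanish identically in $y$. For $n=0$ this is because $k_s(0)=\sqrt\pi\,\Gamma(s-\frac12)/\Gamma(s)$. Integrating the identity against test functions in $y$ therefore continues $Z_n$ holomorphically. Taking $Y=1$ and using $|k_s(0)|\gg|s|^{-1/2}$ gives $|Z_0(s)|^2\ll|s|$.

By Plancherel's theorem, $\int\xi^{2j}|k_s(\xi)|^2d\xi\ll|s|^{2j}$ for $j=0,2$, while $\int\xi^2|k_s(\xi)|^2d\xi\gg|s|^2$. Since $k_s$ is even, it follows that $\int_{2|s|/C}^{C|s|}|k_s(\xi)|^2d\xi\gg1$ for a large enough constant $C$. Take $Y=|s|/M$. Bessel's inequality in $x$, integrated over $Y/C\le y\le CY$, gives
\[
\frac{Y^{2-2\sigma}}{|s|}\sum_{M\le|n|<2M}|Z_n(s)|^2\ll1+Y+Y^{1-2\sigma}.
\]
The sum is thus $\ll M(1+Y^{2\sigma})=M+|s|^{2\sigma}M^{1-2\sigma}$. Summing over dyadic ranges proves the lemma.
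\end{proof}

\subsection{Smoothed sums.}
Fix a smooth decreasing function $\omega$ which equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For $T\ge1$ put $\omega_T(y)=\omega(T(y-1))$. Let $\mathcal J$ be a family of $m\ge1$ disjoint subintervals of $(0,1)$, of total length $\beta$. Let $(\ell_b)$ be a family of $B\ge1$ affine maps from $[0,1]$ to $[1,3]$, with $|\ell_b-\ell_{b'}|\ge1/B$ everywhere when $b\ne b'$. For $|z_{b,J}|\le1$ put
\[
\K_T(X)=\sum_b\sum_{J\in\mathcal J}z_{b,J}\sum_{u/q\in J}h(\bar u/q)\,\omega_T\Big(\frac{q\,\ell_b(u/q)}X\Big).
\]

\begin{lemma}\label{smooth}
For $X\ge1$,
\[
\K_T(X)\ll X(XT)^\eps(B^2m+\beta BT)^{1/2},\qquad \frac1X\int_X^{2X}|\K_T(Y)|^2dY\ll X^2(XT)^\eps B^2m.
\]
\end{lemma}
\begin{proof}
For $Y\le2X$ only denominators $q\le4X$ occur in $\K_T(Y)$. Put $\Omega=(4X)^2$ and replace $\one_J$ by $\chi_J(x)=\min(1,\Omega\operatorname{dist}(x,\mathbb R\setminus J))$. This affects $O(1)$ fractions in each $J$, so it costs $O(Bm)$. Put
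\[
G_J(x,s)=\sum_bz_{b,J}\,\ell_b(x)^{-2s},\qquad \phi_s(x)=\sum_J\chi_J(x)G_J(x,s),\qquad Z(s)=\sum_n\hat\phi_s(n)Z_n(s),
\]
where $\phi_s$ is regarded as a $1$-periodic Lipschitz function. By Lemma \ref{zeta} and the Cauchy--Schwarz inequality, $Z$ is holomorphic and of polynomial growth in $\sigma_0\le\sigma\le5/4$. The Mellin transform of $\omega_T$ satisfies $\tilde\omega_T(2s)\ll_j|s|^{-1}(1+|s|/T)^{-j}$ for all $j\ge0$. Mellin inversion on $\sigma=5/4$ and a shift of the contour give
\begin{equation}\label{mellin}
\K_T(Y)=\frac1{\pi i}\int_{(\sigma)}Z(s)\tilde\omega_T(2s)Y^{2s}ds+O(Bm),
\end{equation}
where we now fix $\sigma\in(\frac12,1)$ close to $\frac12$.

Lemma \ref{zeta} gives $\sum_n|Z_n(s)|^2(|s|+|n|)^{-2\sigma}\ll1$. Hence
\begin{equation}\label{sobolev}
|Z(s)|^2\ll\sum_n(|s|+|n|)^{2\sigma}|\hat\phi_s(n)|^2\ll|s|^{2\sigma}\|\phi_s\|_2^2+\int_0^1\|\phi_s(\cdot+\eta)-\phi_s\|_2^2\,\frac{d\eta}{\eta^{1+2\sigma}}.
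\end{equation}
We take means over $|\Im s|\le\tau$, where $\tau\ge1$. By \eqref{MVT}, for each $x$ the means of $|G_J|^2$ and of $\tau^{-2}|\partial_xG_J|^2$ are $O(B+B^2/\tau)$. So the mean of $\|\phi_s\|_2^2$ is $O(\beta(B+B^2/\tau))$.

An increment of $\phi_s$ has two parts. The first comes from the increments of at most two of the functions $\chi_J$ or their integer translates; for it we use $|G_J|\le B$ and $\int_{\mathbb R}|\chi_J(x+\eta)-\chi_J(x)|^2dx\le2\eta\min(1,\Omega\eta)$. The second is an increment of $G_J$, and occurs only when $x$ and $x+\eta$ lie in the same $J$. So the mean of $\|\phi_s(\cdot+\eta)-\phi_s\|_2^2$ is
\[
\ll B^2m\,\eta\min(1,\Omega\eta)+\beta(B+B^2/\tau)\min(1,\tau\eta)^2 .
\]
Inserting these bounds in \eqref{sobolev}, we obtain
\[
\frac1\tau\int_{|\Im s|\le\tau}|Z(s)|^2|ds|\ll(\Omega\tau)^{2\sigma-1}(B^2m+\beta B\tau).
\]
Split \eqref{mellin} into dyadic ranges of $|\Im s|$. The first claim follows from the Cauchy--Schwarz inequality. The second follows from Plancherel's theorem for the Mellin transform and the inequality $\beta B\le B^2m$.
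\end{proof}

\subsection{Removing the smoothing.}
\begin{proof}[Proof of Proposition \ref{spectral}]
The density $1$ contributes $O(X\ln 2X)$ to $\Delta$, and $O(tS_N(t)\ln2t)$ to the sum in \eqref{sp2}. So it is enough to prove the four bounds with $\K$ in place of $\Delta$.

Apply Lemma \ref{smooth} with $B=m=1$ and $\ell(x)=1+\theta x$. Counting the lattice points in a strip gives $\K(X,\theta,J)-\K_T(X)\ll X^2/T+X$. The choices $T=X^{2/3}$ and $T=X$ give the two bounds in \eqref{sp1}.

For $\theta=0$ we can do better, because for each $q$
\begin{equation}\label{weil}
\sum_{u:\ u/q\in J,\ \gcd(u,q)=1}h(\bar u/q)\ll q^{1/2+\eps}.
\end{equation}
To see this, replace $h$ by its Fej\'er mean of degree $q$, which changes it by $O(q^{-1/2})$. Weil's bound and completion give $\sum_ue(k\bar u/q)\ll q^{1/2+\eps}\gcd(k,q)^{1/2}$. On a dyadic range $M\le|k|<2M$ we have $\sum|\hat h(k)|^2\ll1/M$ and $\sum\gcd(k,q)\ll Mq^\eps$. The Cauchy--Schwarz inequality now gives \eqref{weil}. So for $\theta=0$ the smoothing costs $O((t/T+1)t^{1/2+\eps})$. The choice $T=t^{1/3}$ gives the first bound in \eqref{sp2}, and with it the case $N=0$ of the second.

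Let $N\ge1$, and let constants depend on $N$. Cover the blocks with $q_c\le t$ by $O((\ln2t)^N)$ boxes $B_i\le c_i<2B_i$, where the $B_i$ are powers of $2$ with $\prod B_i\le t$. Fix a box. Let $j$ be the largest index with $B_j\cdots B_{N-1}>t^{1/4}$, or let $j=0$ if there is none. Write $c=c^-b\,c^+$ with $b=c_j$, and put
\[
B=B_j,\qquad m=B_{j+1}\cdots B_{N-1}\le t^{1/4},\qquad T=Bm\,t^{1/3}.
\]
Over the box we have $\sum_{c^-}1/q_{c^-}\le1$ and $\sum_cX_c\le t$, where $X_c=t/q_c\le t/(Bm)$.

In the sum $\K(t,0,I_c)=\sum_{x_w\in I_c}(\rho(\xi_w)-1)\one_{q_w\le t}$, replace the indicator by $\omega_T(q_w/t)$. If $Bm>t^{1/4}$, then by \eqref{cont} this affects $O(X_c^2/T+X_c)$ words. The total cost over the box is
\[
\ll\frac{t^2}{BmT}+t\ll t^{7/6}.
\]
If $Bm\le t^{1/4}$, then $j=0$ and the box has $Bm$ elements. By \eqref{weil} the total cost is $\ll Bm(t/T+1)t^{1/2+\eps}\ll t^{7/6+\eps}$.

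Now fix $c^-$. The words with $x_w\in I_c$ are the words $w=v\,b\,(c^-)^*$ with $x_v\in I_{c^+}$, and they have $q_w=q_{c^-}q_v(b+x_{c^-}+x_v)$. Replacing $\rho(\xi_w)$ by $\rho(\xi_v)$ costs $O(X_c)$, as in \eqref{renorm}. After this change, the sum over $b$ and $c^+$ of the absolute values of the smoothed sums equals $\K_T(X)$, for suitable signs $z_{b,J}$, with
\[
X=\frac t{Bq_{c^-}},\qquad \ell_b(x)=\frac{b+x_{c^-}+x}B,\qquad \mathcal J=\{I_{c^+}\},\qquad\beta\le\frac1m .
\]
This sum is empty if $X<1$. Otherwise Lemma \ref{smooth} bounds it by a constant times
\[
t^\eps\,\frac t{q_{c^-}}\,(m+t^{1/3})^{1/2}\ll\frac{t^{7/6+\eps}}{q_{c^-}}.
\]
Summing over $c^-$ and over the boxes completes the proof.
\end{proof}

\section{Concluding Remark.}
Two questions are left open. The first is whether the upper bound of Theorem \ref{gauss}(i) holds for every $R$, and not only on average. The exponent $5/6$ in Theorem \ref{gauss}(ii) corresponds to Kuznetsov's exponent $1/6$ for sums of Kloosterman sums \cite{Ku}, and the exponent $1$ would correspond to the Linnik--Selberg conjecture.

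The second concerns a single block rather than the sum over all blocks. For Lebesgue measure, \eqref{red1} and \eqref{walfisz} give $m_R(A,c)-P(A,c)\ll R^{-1}(\ln2R)^{3/4}$, uniformly in $A$, $N$ and $c$. This improves the bound of \cite{U,SSU}, but the gain comes from Walfisz's theorem. We do not determine the true order of this individual error.

\end{document}
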